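\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\diff}{\mathrm{d}}
\newcommand{\Vor}{\operatorname{Vor}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[P\'olya's Voronoi diagrams in several variables]{P\'olya's Voronoi diagrams for meromorphic functions of several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a meromorphic function $f$ on $\bC^m$ and a differential operator $T$ with entire coefficients and constant principal part, we show that the normalized zero divisors of $T^nf$ converge as soon as one component of the polar set is non-characteristic. The limit is supported by a generalized Voronoi diagram, and for rational $f$ we compute its density. This extends a theorem of B\o gvad and H\"agg on rational functions of one variable. We also show that differentiation in uniformly random directions recovers the Euclidean distance to an arbitrary polar set.
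\end{abstract}

\maketitle

\section{Introduction}

By P\'olya's Shire theorem \cite{Po}, the zeroes of the high derivatives of a meromorphic function on $\bC$ gather on the Voronoi diagram of its set of poles $V$. B\o gvad and H\"agg \cite[Theorem 1.1]{BoHa} found their distribution when the function is rational. If $V$ consists of the $d\ge2$ zeroes of a squarefree monic polynomial $P_0$, then the zero-counting measures and their potentials converge, and the limit potential is
\begin{equation}\label{eq:BH}
(d-1)^{-1}\bigl(\log|P_0(z)|-\log\dist(z,V)\bigr).
\end{equation}
In this paper we prove such a limit law in every dimension, for transcendental as well as rational functions, and for partial differential operators of any order.

Let $f=R/P$ be meromorphic on $\bC^m$, with $R,P$ entire and coprime. Let $V=\{P=0\}\ne\emptyset$ be the polar set, $P_0$ a reduced equation of $V$, and $\Omega=\bC^m\setminus V$. For rational $f$ we take $R,P,P_0$ to be polynomials. Consider an operator
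$$T=p(\partial)+B,$$
where $p\neq0$ is a homogeneous polynomial of degree $r\ge1$, and $B$ is a linear differential operator of order less than $r$ with entire coefficients. We write $N=rn$ throughout, and define entire functions $R_n$ by
$$f_n:=\frac{T^nf}{N!}=\frac{R_n}{PP_0^{N}}.$$
A prime denotes the holomorphic gradient. A component of $V$ is \emph{characteristic} if $p(P_0')$ vanishes identically on it. Away from such components, $R_n$ and $T^nf$ have the same zero divisor. We denote by $[R_n]=dd^c\log|R_n|$ the current of integration over the divisor of $R_n$.

The \emph{sites} of our Voronoi diagram are the components of $V$ and certain subvarieties of its singular locus, specified in Section \ref{sec:sites}. A \emph{foot point} of $z\in\Omega$ is a point $x$ of a site, together with a covector $\xi$ conormal to the site at $x$, such that $p(\xi)\ne0$ and
$$x-z=w(\xi):=\frac{p'(\xi)}{r\,p(\xi)}.$$
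Its \emph{distance} from $z$ is $|p(\xi)|^{-1/r}$. For $T=\diff/\diff z$, the foot points are the poles and the distance is $|x-z|$. For $T=\sum\partial_j^2$, they are the feet of the complex normals through $z$, and the distance is $|\sum(x_j-z_j)^2|^{1/2}$.

\begin{theorem}\label{th:main}
Assume that some component of $V$ is not characteristic.

\noindent(i) The functions $N^{-1}\log|R_n|$ converge in $L^1_{loc}(\bC^m)$ to a plurisubharmonic function $\Psi$, and $N^{-1}[R_n]\to dd^c\Psi$.

\noindent(ii) The support $\Vor$ of $dd^c\Psi$ has Lebesgue measure zero. On each component of $\Omega\setminus\Vor$ there is a foot point $(x(z),\xi(z))$, holomorphic in $z$, whose distance $\Phi(z)$ from $z$ satisfies
$$\Psi(z)=\log|P_0(z)|-\log\Phi(z).$$
If $V$ is smooth, then $\Phi$ and $dd^c\Psi$ depend only on $V$ and $T$.

\noindent(iii) If $f$ is rational, there is an algebraic hypersurface $E\supset V$ outside which $\Psi$ is locally Lipschitz, $\Vor$ lies locally in finitely many real-analytic hypersurfaces, and the trace measure of the limit is
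\begin{equation}\label{eq:density}
\frac1{2\pi}\Delta\Psi=\frac1{2\pi}\,|\xi^+(z)-\xi^-(z)|\,\diff s.
\end{equation}
Here $\diff s$ is $(2m-1)$-dimensional area on $\Vor$, and $\xi^\pm$ are the limits of $\xi$ from its two sides. The part of $dd^c\Psi$ carried by $E$ is a non-negative combination of the components of $E$.

\noindent(iv) If $f$ is rational and $B=0$, it suffices to assume that no $T^nf$ vanishes identically. The zero divisors of $T^nf$, divided by $N$, then converge on all of $\bC^m$. Their degrees, divided by $N$, converge to the mass of the limit, so no mass escapes to infinity.
\end{theorem}

If all components of $V$ are characteristic, then either (i)--(iii) still hold, or $|R_n|^{1/N}\to0$ locally uniformly. In the second case the zeroes need not have a limit distribution (Example \ref{ex:diverge}).

The foot point in (ii) is not always the nearest one (Example \ref{ex:nearest}), and we give no general rule for choosing it. The nearest point does appear if we differentiate equally in all directions. Call a sequence of homogeneous polynomials $H_n$ of degree $n$ \emph{isotropic} if $n^{-1}\log|H_n(\xi)|\to\log|\xi|$ in $L^1_{loc}(\bC^m)$.

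\begin{theorem}\label{th:euclid}
Let $H_n$ be isotropic, and write $H_n(\partial)f/n!=\tilde R_n/(PP_0^n)$. Assume that
\begin{equation}\label{eq:star}
n^{-1}\log|H_n(P_0')|\to\log|P_0'|\quad\text{locally in measure on }V_{\rm reg}.
\end{equation}
Then $n^{-1}\log|\tilde R_n|$ converges in $L^1_{loc}(\bC^m)$ to
$$\Psi_V(z):=\log|P_0(z)|-\log\dist(z,V).$$
If $f$ is rational and $d=\deg P_0\ge2$, then $[\tilde R_n]/\deg\tilde R_n$ converges to $(d-1)^{-1}dd^c\Psi_V$, which has mass one.

Condition \eqref{eq:star} is automatic if the Gauss map of each component of $V$ has generic rank $m-1$. For every $f$, all the assumptions hold almost surely when $H_n(\partial)=c_m^{\,n}\,\partial_{v_1}\dotsm\partial_{v_n}$, where the $v_k$ are independent and uniform on the unit sphere, and $c_m$ depends only on $m$.
\end{theorem}

For $m=1$ and $H_n=\xi^n$ this gives \eqref{eq:BH}. Likewise, with $\xi^+=1/(z_i-z)$ and $\xi^-=1/(z_j-z)$, formula \eqref{eq:density} is $d-1$ times the density of \cite{BoHa} on the edge between two poles $z_i,z_j$.

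The theorem of B\o gvad and H\"agg has been extended to rational multiples of exponentials of polynomials by H\"agg \cite{Hg}, to hyperexponential functions by H\"agg and Shapiro \cite{HgSh}, to vector fields on compact Riemann surfaces in \cite{BSTW}, and to constant-coefficient operators acting on rational functions with simple poles in \cite{NHKU}. All of these concern one variable. In $\bC^m$, the closest result is \cite[Section 6]{BoHa}, on the power sums $\sum L_i^{-n}$ attached to a generic hyperplane arrangement. The limit found there is $dd^c\Psi_V$ for that arrangement.

Foot points are familiar from other problems. They describe how the singularities of a holomorphic Cauchy problem leave the initial surface \cite{Ham}. When $p$ is a monomial, they are the critical points that govern the Taylor coefficients of a rational function at a fixed base point, under hypotheses such as the absence of critical points at infinity; see \cite{BMP}, and compare \cite{LPT}.

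Our proof of convergence deforms no contours and needs no such hypothesis. We rescale $f_n$ at a weighted maximum, as in Wiman--Valiron theory \cite{Hay}, and use test functions as in the theory of viscosity solutions \cite{CL}. The main point is that any oscillation of $N^{-1}\log|f_n|$ would produce a whole interval of critical values, in contradiction to Sard's theorem.

Section 2 describes the possible limits, and Section 3 contains examples. The theorems are proved in Sections 4 and 5. The last section treats holonomic functions.

\section{Voronoi functions and their Laplacians}

\subsection{Notation}
We write $\xi\cdot z=\sum\xi_jz_j$, and $D(z,\delta)$ for the closed polydisc with centre $z$ and all radii $\delta$. For a real function $\varphi$ put $\nabla\varphi=2(\partial\varphi/\partial z_j)_j$, so that $\diff\varphi=\Re(\nabla\varphi\cdot\diff z)$.

We say that plurisubharmonic functions $v_n$ on a domain \emph{converge} to $v$ if either $v$ is plurisubharmonic and $v_n\to v$ in $L^1_{loc}$, or $v\equiv-\infty$ and the convergence is locally uniform. We use the following facts from \cite[Theorems 3.2.12--13]{Ho}. A sequence that is locally uniformly bounded above has a convergent subsequence. If $v_n\to v$, then $v=\limsup v_n$ a.e., and for $K$ compact and $\varphi$ continuous,
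\begin{equation}\label{eq:hartogs}
\sup_{K^\circ}(v-\varphi)\le\liminf_n\max_K(v_n-\varphi)\le\limsup_n\max_K(v_n-\varphi)\le\max_K(v-\varphi).
\end{equation}
The first inequality follows from the sub-mean value property, and the last is Hartogs' lemma.

\subsection{Sites and foot points}\label{sec:sites}
Let $\cD$ be the sheaf of holomorphic differential operators, and $\sigma(A)$ the principal symbol of $A$. Let $\Lambda\subset\bC^m\times\bC^m$ be the characteristic variety of $\cD f$. It consists of the $(x,\xi)$ such that $\sigma(A)(x,\xi)=0$ for all $A\in\cD_x$ with $Af=0$. Here it suffices to use operators with entire coefficients. Indeed, the annihilators of $f$ of order at most $a$ form a coherent $\cO$-module, which is generated by global sections by Cartan's Theorem A.

Kashiwara \cite{Ka} proved that the sheaf $\cO(*V)$ of meromorphic functions with poles on $V$ is holonomic. Hence so is its submodule $\cD f$. This has the following standard consequences, see \cite{Bj}. The set $\Lambda$ is analytic of pure dimension $m$, and $\xi\cdot\diff x$ vanishes on its regular part. It is contained in the union of the conormal bundles of countably many complex submanifolds. It is algebraic if $f$ is rational. Its irreducible components are the zero section and the conormal varieties (closures of the conormal bundles of the regular parts) of certain irreducible analytic subsets of $V$. These subsets are, by definition, the \emph{sites} of $f$.

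The foot points are thus parametrized by
$$L=\{(z,\xi):\ p(\xi)\neq0,\ (z+w(\xi),\xi)\in\Lambda\},$$
which is isomorphic to an open subset of $\Lambda$. Put $h(\xi)=r^{-1}\log|p(\xi)|$. Euler's identity gives $\xi\cdot w(\xi)=1$. Hence, with $x=z+w(\xi)$, we have $\xi\cdot\diff x=\xi\cdot\diff z-w(\xi)\cdot\diff\xi$. It follows that
\begin{equation}\label{eq:contact}
\diff h=\Re(\xi\cdot\diff z)
\end{equation}
on the regular part of $L$, and on each of countably many manifolds whose union contains $L$.

\begin{lemma}\label{lem:sard}
Let $\varphi$ be a real $C^\infty$ function on $\bC^m$. The numbers $h(\nabla\varphi(z))-\varphi(z)$ for which $(z,\nabla\varphi(z))\in L$ form a set of measure zero.
\end{lemma}
\begin{proof}
By \eqref{eq:contact}, each of them is a critical value of $h(\xi)-\varphi(z)$ on one of these manifolds. Apply Sard's theorem.
\end{proof}

\subsection{The cells of a Voronoi function}
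Call a plurisubharmonic function $u\not\equiv-\infty$ on $\Omega$ a \emph{Voronoi function} if, whenever $\varphi$ is $C^1$ and $u-\varphi$ has a local maximum at $z$,
\begin{equation}\label{eq:voronoi}
(z,\nabla\varphi(z))\in L\quad\text{and}\quad u(z)=h(\nabla\varphi(z)).
\end{equation}
The model is $-\log\dist(z,V)$ for $m=1$ and $p=\xi$.

\begin{proposition}\label{prop:cells}
A Voronoi function $u$ is pluriharmonic on an open set of full measure. Wherever it is pluriharmonic, $\xi=\nabla u$ is holomorphic, $(z,\xi(z))\in L$, and $u=h(\xi)$.
\end{proposition}
\begin{proof}
The second statement follows by taking $\varphi=u$.

Since $u\in W^{1,1}_{loc}$, for a.e.\ $z_0$ there is a real affine function $\ell$ such that the mean of $|u-\ell|$ over $|z-z_0|\le\delta$ is $o(\delta)$ \cite[Section 6.1]{EG}. Then $u(z_0)=\ell(z_0)$. The sub-mean value inequality on the ball with centre $z$ and radius $|z-z_0|$ gives
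$$u(z)\le\ell(z)+|z-z_0|\,\omega(|z-z_0|)$$
near $z_0$, with $\omega$ continuous and increasing, and $\omega(0)=0$. We may therefore use $\varphi=\ell+\int_0^{2|z-z_0|}\omega(t)\,\diff t$ in \eqref{eq:voronoi}. With $\xi_0=\nabla\ell$, we get $(z_0,\xi_0)\in L$ and $u(z_0)=h(\xi_0)$.

After discarding another null set, $z_0$ is not the image of a singular point of $L$ or of a critical point of the projection $L\to\bC^m$. Near $(z_0,\xi_0)$ the set $L$ is then the graph of a holomorphic map $\xi(z)$. The function $U=h(\xi(z))$ is pluriharmonic, and $\nabla U=\xi(z)$ by \eqref{eq:contact}. Hence $u-U\le o(|z-z_0|)$, and $u(z_0)=U(z_0)$. Choose $\eta>0$ such that $(z,\xi)\in L$, $|z-z_0|\le\eta$ and $|\xi-\nabla U(z)|\le\eta$ imply $\xi=\nabla U(z)$.

Let $\delta$ be small, let $|z_1-z_0|\le\delta/3$, and put $\varphi=U+\frac{\eta}{3\delta}|z-z_1|^2$. Then $u-\varphi\ge-\eta\delta/27$ at $z_0$, while $u-\varphi\le o(\delta)-4\eta\delta/27$ on $|z-z_0|=\delta$. So $u-\varphi$ has a local maximum at an interior point $z$ of this ball. There
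$$|\nabla\varphi-\nabla U|=\frac{2\eta}{3\delta}|z-z_1|<\eta .$$
By \eqref{eq:voronoi} and the choice of $\eta$, we get $z=z_1$ and $u(z_1)=U(z_1)$. Thus $u=U$ near $z_0$.
\end{proof}

\subsection{The Laplacian in the rational case}
Let $f$ be rational. Then $L$ is algebraic of dimension $m$, so it is a finite unramified covering over the complement of an algebraic hypersurface $E\supset V$. Locally outside $E$, denote its sheets by $\xi^1,\dotsc,\xi^k$, and put $U_i=h(\xi^i)$. The gradients $\nabla U_i=\xi^i$ are distinct at every point. Hence the sets $\{U_i=U_j\}$, $i\ne j$, are smooth real-analytic hypersurfaces.

\begin{proposition}\label{prop:walls}
Outside $E$, a Voronoi function $u$ is locally Lipschitz and equals one of the $U_i$ at each point. Moreover $\Delta u=|\xi^+-\xi^-|\,\diff s$, where $\diff s$ is area on $W=\bigcup_{i\ne j}\{U_i=U_j\}$, and $\xi^\pm$ are the one-sided limits of $\nabla u$.
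\end{proposition}
\begin{proof}
Let $K$ be a closed ball outside $E$, with centre $z_0$ and radius $4\delta$. Fix $y$ with $|y-z_0|\le\delta$ and $u(y)>-\infty$. Choose $\kappa$ so large that all $|\xi^i|\le\kappa/2$ on $K$, and $\kappa\delta/2>\max_Ku-u(y)$.

For $|z_1-z_0|\le\delta$ and $0<\epsilon<\delta/2$, put $\varphi=\kappa(|z-z_1|^2+\epsilon^2)^{1/2}$. Then $u-\varphi$ is larger at $y$ than anywhere on $\partial K$. So its maximum on $K$ is attained at an interior point $z_\epsilon$. By \eqref{eq:voronoi}, $u(z_\epsilon)$ is one of the $U_i(z_\epsilon)$, and $|\nabla\varphi(z_\epsilon)|\le\kappa/2$. The latter gives $|z_\epsilon-z_1|\le\epsilon$. Let $\epsilon\to0$ in the inequality $u(z)-\varphi(z)\le u(z_\epsilon)$. By upper semicontinuity,
$$u(z)-\kappa|z-z_1|\le u(z_1),\qquad z\in K.$$
Hence $u$ is Lipschitz near $z_0$, and by continuity $u(z_1)$ is one of the $U_i(z_1)$.

Off $W$, the function $u$ therefore agrees locally with a single $U_i$. Outside a closed subset $W'$ of area zero, $W$ is locally one smooth hypersurface. There $\Delta u$ is the jump of the normal derivative times $\diff s$. This jump is non-negative, and the tangential derivatives do not jump, so it equals $|\xi^+-\xi^-|$. Finally, since $u$ is Lipschitz, $\Delta u$ gives mass $O(\delta^{2m-1})$ to balls of radius $\delta$. So $W'$ carries no mass.
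\end{proof}

\section{When the polar set is a quadric}

In the following case everything can be computed. Let $m=3$, $T=\sum\partial_j^2$ and $f=1/(z\cdot z-1)$. On functions of $t=\sqrt{z\cdot z}$ we have $Tg=t^{-1}(tg)''$. Since $2tf=(t-1)^{-1}+(t+1)^{-1}$,
$$R_n=\frac{(t+1)^{2n+1}+(t-1)^{2n+1}}{2t}=\prod_{k=1}^n\Bigl(z\cdot z+\tan^2\frac{k\pi}{2n+1}\Bigr).$$
Hence $\Psi=\max_\pm\log|t\pm1|$. The foot points are $x=\pm z/t$, at distance $|t\mp1|$, and $\Phi$ is the smaller of these two distances. So $\Vor=\{z\cdot z\in(-\infty,0]\}$. In contrast to dimension one, a single smooth site can have a non-empty diagram.

The next examples show further differences. In all of them $m=2$ and $T=\partial_1\partial_2$.

\begin{example}
If $f=z_2/(z_1+z_2)$, then $R_n=(z_2-z_1)/2$ for $n\ge1$. The limit current is zero, although every $T^nf$, $n\ge1$, vanishes on the diagonal. Thus $\Vor$ need not contain all limit points of the zeroes.
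\end{example}

\begin{example}
The functions $(z_1z_2)^{-1}+(z_1+z_2-1)^{-1}$ and $z_1^{-1}+z_2^{-1}+(z_1+z_2-1)^{-1}$ have the same poles. For the first, $\Phi=\min\{2|z_1z_2|^{1/2},|z_1+z_2-1|\}$. For the second, $\Phi=|z_1+z_2-1|$. So smoothness cannot be omitted from the last statement of Theorem \ref{th:main}(ii).
\end{example}

\begin{example}\label{ex:nearest}
For $f=1/(z_1^2-z_2^2)$ the origin is a site. It is a foot point of $z$, at distance $2|z_1z_2|^{1/2}$, whenever $z_1z_2\ne0$. This distance tends to $0$ as $z\to(1,0)$, whereas $\Phi$ is bounded below near $(1,0)\in\Omega$.
\end{example}

\begin{example}\label{ex:diverge}
Let $f=g(z_2)/z_1$, with $g(t)=\sum_kt^{2^k}/(2^k)!$. Here $V$ is characteristic, and the zeroes of $T^nf$ are those of $g^{(n)}(z_2)$. Along $n=2^k$ we have $g^{(n)}\to1$ locally uniformly. For $n=2^k+1$, the function $g^{(n)}$ has a zero of order $n-2$ at $0$. So the normalized zero divisors diverge.
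\end{example}

\section{Proof of the main theorem}

Put $u_n=N^{-1}\log|f_n|$ on $\Omega$, and $\Psi_n=N^{-1}\log|R_n|$. We first bound these functions from above. In \ref{sec:comm} we turn an equation $Af=0$ into a relation between $f_0,\dotsc,f_n$ with rapidly decreasing coefficients. In \ref{sec:rescale} we pass to the limit in this relation and obtain a foot point. Convergence follows in \ref{sec:conv}. The last two subsections deal with smooth $V$ and with part (iv).

\subsection{Cauchy estimates}
For an operator $A=\sum c_{\mu\nu}z^\mu\partial^\nu$, and for its total symbol $\sum c_{\mu\nu}z^\mu\xi^\nu$, put
$$\|A\|_{\rho,\lambda}=\sum|c_{\mu\nu}|\rho^{|\mu|}\lambda^{|\nu|}.$$
Suppose that $A$ has order at most $b$, where $b\ge1$. Since $\nu!\le b^{|\nu|}$ for $|\nu|\le b$, Cauchy's inequalities give
\begin{equation}\label{eq:cauchy}
|Ag(z)|\le\|A\|_{\rho,\lambda}\max_{D(z,b/\lambda)}|g|,\qquad z\in D(0,\rho).
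\end{equation}

\begin{lemma}\label{lem:bound}
The $\Psi_n$ are locally uniformly bounded above on $\bC^m$. If some component of $V$ is not characteristic, they do not converge to $-\infty$.
\end{lemma}
\begin{proof}
Let $z\notin V$ range over a bounded set, and let $\delta\le1$. Apply \eqref{eq:cauchy} $n$ times, with $A=T$ and $\lambda=N/\delta$. As $N^N\le e^NN!$, this gives $|f_n(z)|\le(C/\delta)^N\max_{D(z,\delta)}|f|$. Take $\delta=c|P_0(z)|$, with $c$ so small that $|P_0|\ge|P_0(z)|/2$ on $D(z,\delta)$. We get $|R_n|\le C^N|P_0|^{-k}$ with $C,k$ independent of $n$. Since $\log|P_0|\in L^1_{loc}$, the sub-mean value inequality proves the first claim.

At a regular point of $V$, on a component where $f$ has a pole of order $k$, the leading polar term of $T^nf$ gives
\begin{equation}\label{eq:onV}
R_n=(-1)^N\binom{N+k-1}{N}\,p(P_0')^n\,R .
\end{equation}
So $\Psi_n$ is bounded below at a generic point of a non-characteristic component.
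\end{proof}

\subsection{Commutators}\label{sec:comm}
Let $A$ have order at most $a$, where $a\ge1$, and let $\sigma(A)$ be its symbol of order $a$. Put $A_0=A$ and $A_{k+1}=[T,A_k]$. Then $A_k$ has order at most $a+(r-1)k$, and its symbol of that order is
\begin{equation}\label{eq:symbol}
(p'(\xi)\cdot\partial_z)^k\sigma(A).
\end{equation}
From $T^nA=\sum_k\binom nkA_kT^{n-k}$ we obtain
\begin{equation}\label{eq:leibniz}
\frac{T^nAf}{N!}=\sum_{k=0}^nA_{n,k}f_{n-k},\qquad A_{n,k}:=\binom nk\frac{(N-rk)!}{N!}A_k .
\end{equation}

\begin{lemma}\label{lem:comm}
Given $\rho,\epsilon>0$ and $0<\delta\le1$, there is $\rho_1$ with the following property. For every $A$ as above with coefficients holomorphic near $D(0,\rho_1)$, there is $C$ such that
$$|A_{n,k}\,g(z)|\le CN^a\epsilon^k\max_{D(z,\delta_k)}|g|,\qquad \delta_k:=\frac{\delta(a+rk)}{2N}\le\delta,$$
for all $n\ge a$, $0\le k\le n$, $z\in D(0,\rho)$, and $g$ holomorphic near $D(z,\delta_k)$.
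\end{lemma}
\begin{proof}
Put $\rho_1=\rho+S$, with $S\ge1$ to be chosen. Fix $\lambda=2N/\delta$, and omit it from the norms. For $k=0$ the claim is \eqref{eq:cauchy}. So let $k\ge1$ and $\eta=S/k$, and note that $1/\eta\le\lambda$.

Let $F$ have order at most $(a+r)\lambda$, as all of $A_0,\dotsc,A_n$ do. For $t+\eta\le\rho_1$, inspection of monomials shows that its symbol satisfies
$$\|\partial_z^\gamma F\|_t\le\gamma!\,\eta^{-|\gamma|}\|F\|_{t+\eta},\qquad\|\partial_\xi^\gamma F\|_t\le(a+r)^{|\gamma|}\|F\|_t .$$
A composition $FG$ has the symbol $\sum_\gamma\partial_\xi^\gamma F\,\partial_z^\gamma G/\gamma!$, and the norm is submultiplicative for pointwise products of symbols. Therefore
\begin{align*}
\|[p(\partial),F]\|_t&\le\sum_{|\gamma|\ge1}\|\partial_\xi^\gamma p\|\,\eta^{-|\gamma|}\|F\|_{t+\eta}\le C_1\lambda^{r-1}\eta^{-1}\|F\|_{t+\eta},\\
\|BF\|_t&\le\sum_{\gamma}\|\partial_\xi^\gamma B\|_t\,\eta^{-|\gamma|}\|F\|_{t+\eta}\le C_2\lambda^{r-1}\|F\|_{t+\eta},\\
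\|FB\|_t&\le\|F\|_t\,\|B\|_{t+a+r}\le C_2\lambda^{r-1}\|F\|_{t+\eta}.
\end{align*}
Here $C_1$ depends only on $p$, and $C_2$ only on $B$, $\rho_1$ and $a$. After $k$ steps,
$$\|A_k\|_\rho\le\lambda^{(r-1)k}\Bigl(\frac{C_1k}S+2C_2\Bigr)^k\|A\|_{\rho_1}\le C\lambda^{a+(r-1)k}\Bigl(\frac{eC_1}{S}\Bigr)^kk!,$$
where we used $(1+c/k)^k\le e^c$ and $k^k\le e^kk!$.

The scalar factor in $A_{n,k}$ is at most $N^k(e/N)^{rk}/k!$, because $N!/(N-j)!\ge(N/e)^j$. Hence
$$\|A_{n,k}\|_\rho\le CN^a\bigl(e^{r+1}C_1(2/\delta)^{r-1}/S\bigr)^k .$$
Choose $S$ so that the bracket is at most $\epsilon$. This choice does not depend on $A$. Now apply \eqref{eq:cauchy} with $b=a+rk$.
\end{proof}

\subsection{Rescaling at a maximum}\label{sec:rescale}
Let $K\subset\Omega$ be a closed ball, and let $\varphi$ be $C^1$ near $K$. Put
$$M_n=\max_K|f_n|e^{-N\varphi},$$
and let $z_n$ be a point where the maximum is attained. Note that $M_0>0$. Call $n$ a \emph{record} if $M_k\le M_n$ for all $k\le n$.

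\begin{lemma}\label{lem:rescale}
Let $n\to\infty$ along a sequence for which $M_n>0$ and $z_n\to z^*\in K^\circ$. Put $\xi=\nabla\varphi(z^*)$.
\begin{enumerate}
\item Along this sequence, $\liminf M_{n+1}/M_n\ge|p(\xi)|e^{-r\varphi(z^*)}$.
\item If the sequence consists of records, then $h(\xi)\ge\varphi(z^*)$ and $(z^*,\xi)\in L$.
\end{enumerate}
\end{lemma}
\begin{proof}
For fixed $k$ put $g_{n,k}(\zeta)=f_{n-k}(z_n+\zeta/N)/f_n(z_n)$. In the variable $\zeta$, the operator $N^{-r}T$ tends to $p(\partial_\zeta)$. So if $g_{n,k}\to g$ locally uniformly along a subsequence, then $g_{n,k-1}\to p(\partial)g$ along it.

The inequality
\begin{equation}\label{eq:record}
|f_{n-k}(z)|\le|f_n(z_n)|\exp\bigl(N(\varphi(z)-\varphi(z_n))-rk\varphi(z)\bigr),\qquad z\in K,
\end{equation}
always holds for $k=0$. It holds for $0\le k\le n$ if $n$ is a record.

The case $k=0$ shows that the $g_{n,0}$ form a normal family, and that every limit $g$ is entire with $|g(\zeta)|\le|e^{\xi\cdot\zeta}|$ and $g(0)=1$. By Liouville's theorem, $g_{n,0}\to e^{\xi\cdot\zeta}$. Hence $f_{n+1}(z_n)/f_n(z_n)\to p(\xi)$, which proves (1).

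Now assume that the $n$ are records. By the same argument, every subsequential limit of $g_{n,k}$, $k\ge1$, has the form $be^{\xi\cdot\zeta}$ with $|b|\le e^{-rk\varphi(z^*)}$. Applying $p(\partial)^k$ gives $b\,p(\xi)^k=1$. Thus $p(\xi)\ne0$, $h(\xi)\ge\varphi(z^*)$, and
\begin{equation}\label{eq:backward}
g_{n,k}\to p(\xi)^{-k}e^{\xi\cdot\zeta}.
\end{equation}

Let $A\neq0$ have entire coefficients and order $a$, and let $Af=0$. Then $a\ge1$, and by \eqref{eq:leibniz},
$$\sum_{k=0}^nt_{n,k}=0,\qquad t_{n,k}:=\frac{(A_{n,k}f_{n-k})(z_n)}{N^af_n(z_n)} .$$
For fixed $k$, the scalar factor in $A_{n,k}$ is asymptotic to $N^{-(r-1)k}/(r^kk!)$. So \eqref{eq:symbol} and \eqref{eq:backward} give
$$t_{n,k}\to\frac1{k!}\bigl((w(\xi)\cdot\partial_z)^k\sigma(A)\bigr)(z^*,\xi).$$
Choose $\delta\le1$ such that $D(z_n,\delta)\subset K$ for large $n$. By \eqref{eq:record}, we have $|f_{n-k}|\le e^{c(a+rk)}|f_n(z_n)|$ on $D(z_n,\delta_k)$, where $c$ depends only on $\varphi$ and $K$. Lemma \ref{lem:comm} with $\epsilon=e^{-cr}/2$ gives $|t_{n,k}|\le C2^{-k}$. By dominated convergence and Taylor's formula,
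$$\sigma(A)(z^*+w(\xi),\xi)=0 .$$
Since $A$ was an arbitrary annihilator of $f$, we conclude that $(z^*,\xi)\in L$.
\end{proof}

\subsection{Convergence}\label{sec:conv}

\begin{proposition}\label{prop:conv}
The sequence $u_n$ converges on $\Omega$. Its limit $u$ is either $-\infty$ or a Voronoi function.
\end{proposition}
\begin{proof}
\textbf{Step 1.} By Lemma \ref{lem:bound} and compactness, it suffices to show that two subsequential limits $v_1,v_2$ coincide. Suppose instead that $v_2(z_0)<c_2<c_1<v_1(z_0)$. Let $K\subset\Omega$ be a closed ball, with centre $z_0$ and radius $2\delta$, on which $v_2<c_2$. Let $u_n\le C_0$ on $K$ for all $n$, and fix $\kappa>0$ with $\kappa\delta^2>C_0-c_2$.

Take any $c\in(c_2,c_1)$, and put $\varphi=c+\kappa|z-z_0|^2$. By \eqref{eq:hartogs}, $M_n\to\infty$ along the first subsequence and $M_n\to0$ along the second. Hence there are infinitely many records $n$ for which $n+1$ is not a record. For these, $M_{n+1}<M_n$. The large ones also satisfy $M_n\ge1$, which forces $|z_n-z_0|\le\delta$. Choose a sequence of them with $z_n\to z^*$. The two parts of Lemma \ref{lem:rescale} show that $\xi=\nabla\varphi(z^*)$ satisfies $(z^*,\xi)\in L$ and $h(\xi)=\varphi(z^*)$. That is,
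$$c=h(\xi)-\kappa|z^*-z_0|^2 .$$
This holds for every $c\in(c_2,c_1)$, which contradicts Lemma \ref{lem:sard} for the function $\kappa|z-z_0|^2$.

\textbf{Step 2.} Let $u\not\equiv-\infty$, and let $u-\varphi$ have a local maximum at $z^*$. Put $\xi=\nabla\varphi(z^*)$. After adding $|z-z^*|^2$ and a constant to $\varphi$, we may assume that the maximum is zero, and that it is strict on a closed ball $K$ centred at $z^*$. By \eqref{eq:hartogs}, $N^{-1}\log M_n\to0$ and $z_n\to z^*$ along the whole sequence. Lemma \ref{lem:rescale}(1) then gives $h(\xi)\le\varphi(z^*)$.

Replacing $\varphi$ by $\varphi-\epsilon$ leaves $z_n$ unchanged and makes $M_n$ unbounded, so there are infinitely many records. By Lemma \ref{lem:rescale}(2), $(z^*,\xi)\in L$ and $h(\xi)\ge\varphi(z^*)-\epsilon$. Letting $\epsilon\to0$, we obtain \eqref{eq:voronoi}.
\end{proof}

Since $\Psi_n=u_n+\log|P_0|+N^{-1}\log|P|$, Lemma \ref{lem:bound} and compactness show that $\Psi_n$ converges on all of $\bC^m$. The limit $\Psi$ equals $u+\log|P_0|$ on $\Omega$. By Lemma \ref{lem:bound} again, $\Psi\not\equiv-\infty$ if some component of $V$ is not characteristic. This is the only use of that assumption.

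Applying $dd^c$ gives (i). Proposition \ref{prop:cells} gives (ii), with $\Phi=e^{-u}$ and $x=z+w(\nabla u)$, apart from its last statement. Proposition \ref{prop:walls} gives (iii) outside $E$. The statement about $E$ holds for every closed positive $(1,1)$-current, by the Skoda--El Mir theorem and the support theorem \cite[III.2]{De}.

\subsection{Smooth polar sets}
Let $V$ be smooth. We claim that $\cD f=\cO(*V)$. A non-zero holomorphic germ has a derivative that is a unit, so $\cO\subset\cD f$. In local coordinates with $V=\{y_1=0\}$, multiply $f$ by a power of $y_1$ and subtract a holomorphic germ. This produces $g(y_2,\dotsc,y_m)/y_1\in\cD f$ with $g\ne0$. Hence $\cD f$ contains $1/y_1$ and its derivatives, and the claim follows.

Let $\tilde f$ be another meromorphic function with polar set $V$, and let $\tilde u$ be its limit. Fix $z\in\Omega$ and $c>u(z)$. By \eqref{eq:hartogs}, there are $\delta\le1$ and $C$ such that $|f_j|\le Ce^{rjc}$ on $D(z,\delta)$ for all $j$. Take $\rho_1$ from Lemma \ref{lem:comm}, with $\rho>|z|$ and $\epsilon=e^{rc}/2$.

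By the claim and compactness, $\tilde f$ is obtained from $f$, locally near $D(0,\rho_1)$, by operators of order at most some $a\ge1$. By Cartan's Theorem B, $\tilde f=Af$ for a single such operator defined near $D(0,\rho_1)$. Now \eqref{eq:leibniz} and Lemma \ref{lem:comm} give $|\tilde f_n(z)|\le CN^ae^{Nc}$. Hence $\tilde u\le u$ a.e., and by symmetry $\tilde u=u$. This completes the proof of (ii).

\subsection{Degrees and multiplicities}\label{sec:degree}
Let $\mu$ be normalized area on the unit sphere $\mathbb S\subset\bC^m$. Distinct monomials are orthogonal on $\mathbb S$, and $\int|y^\nu|^2\diff\mu=(m-1)!\,\nu!/(|\nu|+m-1)!$. So for $H$ homogeneous of degree $k$ and $\delta<\dist(z,V)$,
\begin{equation}\label{eq:sphere}
\frac{H(\partial)f(z)}{k!}=\frac{b_k}{\delta^{k}}\int_{\mathbb S}H(\bar y)f(z+\delta y)\,\diff\mu(y),\qquad b_k=\binom{k+m-1}{m-1}.
\end{equation}

Now let $f$ be rational and $B=0$, and assume that no $f_n$ vanishes identically. We use the regularity of the Gauss--Manin connection \cite[Th\'eor\`eme II.7.9]{Del}, applied to the complexification of $\mathbb S$, in the following form.

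\medskip
\noindent($*$) \emph{If $F(t,y,\bar y)$ is a rational function whose denominator has no zero on $\{t_1\}\times\mathbb S$, then the germ at $t_1$ of $\int_{\mathbb S}F\,\diff\mu$ satisfies a Fuchsian differential equation. In particular, if it continues to a single-valued holomorphic function for large $|t|$, this function has at most a pole at infinity.}
\medskip

First, $u\not\equiv-\infty$. Indeed, choose $z\in\Omega$ with all $f_n(z)\ne0$. By \eqref{eq:sphere}, for small $s$,
\begin{equation}\label{eq:period}
\sum_n\frac{f_n(z)}{b_N}s^n=\int_{\mathbb S}\frac{f(z+\delta y)}{1-s\delta^{-r}p(\bar y)}\,\diff\mu(y).
\end{equation}
If $u\equiv-\infty$, this function of $s$ is entire. By ($*$) it is then a polynomial, contrary to the choice of $z$.

For a rational function of $t$, let $\deg$ denote its order of growth at infinity, which may be negative.

\begin{lemma}\label{lem:curve}
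Let $\gamma(t)$ be a rational curve not contained in $V$. If $\Psi(\gamma(t))\le\tau\log|t|+C$ for large $|t|$, then $\limsup N^{-1}\deg(R_n\circ\gamma)\le\tau$.
\end{lemma}
\begin{proof}
Put $\tau'=\tau-\deg(P_0\circ\gamma)$, so that $u(\gamma(t))\le\tau'\log|t|+C'$ for large $|t|$. Take integers $j$ and $l\ge1$ with $j/l>r\tau'$. By \eqref{eq:hartogs},
$$G(t,s)=\sum_nb_N^{-1}f_n(\gamma(t^l))\,t^{-jn}s^n$$
converges locally uniformly on a set $\{|t|>t_0,\ |s|<s_0\}$. Fix $t_1$ with $|t_1|>t_0$. For each sufficiently small $s$, formula \eqref{eq:period} represents $G(\cdot,s)$ near $t_1$ as an integral of the type in ($*$). So $G(\cdot,s)$ has at most a pole at infinity.

For uncountably many $s$, the order of this pole is bounded by the same number $i_0$. The Laurent coefficients of $G$ in $t$ are holomorphic in $s$, so those of index greater than $i_0$ vanish identically. Hence $l\deg(f_n\circ\gamma)\le jn+i_0$ for all $n$. Letting $n\to\infty$ and then $j/l\to r\tau'$, we get $\limsup N^{-1}\deg(f_n\circ\gamma)\le\tau'$. This is equivalent to the claim.
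\end{proof}

The mass of $dd^c\Psi$, normalized so that the mass of a hypersurface is its degree, is $\tau=\lim_{\rho\to\infty}\max_{|z|\le\rho}\Psi/\log\rho$. The inequality
$$\Psi_n(z)\le\max_{|y|\le1}\Psi_n(y)+N^{-1}\deg R_n\,\log^+|z|$$
shows that $\tau\le\liminf N^{-1}\deg R_n<\infty$. Conversely, $\Psi\le\tau\log^+|z|+C$, because $\max_{|z|\le\rho}\Psi$ is convex in $\log\rho$. Apply Lemma \ref{lem:curve} to $\gamma(t)=tv$, with $v$ chosen so that $\deg(R_n\circ\gamma)=\deg R_n$ for all $n$. It follows that $N^{-1}\deg R_n\to\tau$.

Next let $V_i=\{P_i=0\}$ be a component of $V$, with $P_i$ irreducible. Let $m_n$ be its multiplicity in $R_n$, and let $c_i$ be the largest number with $dd^c\Psi\ge c_i[P_i]$. By (i), $\limsup m_n/N\le c_i$. Choose a point $x\in V_i\cap V_{\rm reg}$ at which no $R_n/P_i^{m_n}$ vanishes, and a vector $v$ transversal to $V_i$ at $x$. Near $x$ we have $\Psi\le c_i\log|P_i|+C$. So Lemma \ref{lem:curve}, with $\gamma(t)=x+v/t$, gives $\liminf m_n/N\ge c_i$.

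The zero divisors of $T^nf$, divided by $N$, therefore converge to $dd^c\Psi-\sum c_i[P_i]$. Their degrees, divided by $N$, converge to its mass $\tau-\sum c_i\deg P_i$. This proves (iv), and with it Theorem \ref{th:main}.

\section{Euclidean Voronoi diagrams}

We now prove Theorem \ref{th:euclid}. Write $\langle y,z\rangle=y\cdot\bar z$.

\begin{lemma}\label{lem:regular}
For a.e.\ $z\in\Omega$, every point of $V$ nearest to $z$ is a regular point.
\end{lemma}
\begin{proof}
Let $x\in V$ be nearest to $z$. Let $q$ be the lowest homogeneous part of $P_0$ at $x$, and $k$ its degree. The open ball with centre $z$ and radius $|z-x|$ misses $V$. By Hurwitz's theorem, applied to $\epsilon^{-k}P_0(x+\epsilon y)$, the form $q$ has no zero with $\Re\langle y,z-x\rangle>0$. By homogeneity, $q(y)=(\eta\cdot y)^k$, where $\bar\eta$ is a non-zero multiple of $z-x$.

For each $k$, consider the pairs $(x,\eta)$ such that $x$ is singular and the part of degree $k$ of $P_0$ at $x$ is $(\eta\cdot y)^k$. They form an analytic set with finite fibres over the singular locus, so its dimension is at most $m-2$. The points $x+t\bar\eta$, $t\in\bC$, therefore form a null set.
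\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euclid}]
Put $\psi_n=n^{-1}\log|\tilde R_n|$. By \eqref{eq:hartogs}, $\max_{\mathbb S}|H_n|\le e^{o(n)}$. Formula \eqref{eq:sphere} then shows, as in Lemma \ref{lem:bound}, that the $\psi_n$ are locally uniformly bounded above. It also shows that $\limsup\psi_n\le\Psi_V$ on $\Omega$.

Let $\psi$ be a subsequential limit. The function $\Psi_V$ extends continuously to $V_{\rm reg}$, with value $\log|P_0'|$. Since $\psi\le\Psi_V$ a.e., the sub-mean value inequality gives $\psi\le\Psi_V$ on all of $\Omega\cup V_{\rm reg}$.

On $V_{\rm reg}$ we have $\tilde R_n=\pm\binom{n+k-1}{n}H_n(P_0')R$, as in \eqref{eq:onV}. By \eqref{eq:star}, a further subsequence of $\psi_n$ tends to $\Psi_V$ a.e.\ on $V_{\rm reg}$. By \eqref{eq:hartogs}, with $K$ a point, $\psi\ge\Psi_V$ on a dense subset of $V_{\rm reg}$. By upper semicontinuity, $\psi=\Psi_V$ on $V_{\rm reg}$.

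Let $z\in\Omega$ have a nearest point $x\in V_{\rm reg}$, and put $z_t=x+t(z-x)$ for $t\in\bC$. Then $x$ is a nearest point to $z_t$ if and only if
$$\Re\bigl(\bar t\beta(y)\bigr)\le1\ \text{ for all }y\in V\setminus\{x\},\qquad\beta(y):=\frac{2\langle y-x,z-x\rangle}{|y-x|^2}.$$
The function $\beta$ is bounded, since $z-x$ is orthogonal to the complex tangent space of $V$ at $x$. These $t$ therefore form a convex set containing $1$ and a neighbourhood of $0$. On the interior of this set,
$$\Psi_V(z_t)=\log|P_0(z_t)/t|-\log|z-x|$$
is harmonic. There $\psi(z_t)-\Psi_V(z_t)$ is subharmonic and non-positive, and it vanishes at $t=0$. So it vanishes identically. Letting $t\to1$ gives $\psi(z)\ge\Psi_V(z)$. By Lemma \ref{lem:regular}, $\psi=\Psi_V$ a.e., and hence $\psi_n\to\Psi_V$.

If $f$ is rational, then $\deg\tilde R_n\le\deg R+n(d-1)$. Since $\dist(z,V)\le|z|+C$, the mass of $dd^c\Psi_V$ is at least $d-1$. As in Section \ref{sec:degree}, it is at most $\liminf n^{-1}\deg\tilde R_n$. So the mass is $d-1$, and $n^{-1}\deg\tilde R_n\to d-1$.

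Suppose that the Gauss map has generic rank $m-1$ on each component. Then $(x,t)\mapsto tP_0'(x)$ is locally biholomorphic on $V_{\rm reg}\times\bC^*$ outside a closed null set. So \eqref{eq:star} follows from isotropy and homogeneity.

Finally, let the $v_k$ be independent and uniform on $\mathbb S$, and put $\log c_m=-\int\log|y_1|\,\diff\mu(y)$. The mean of $\log|c_m\,v_k\cdot\xi|$ is $\log|\xi|$. By the strong law of large numbers and Fubini's theorem, almost surely $n^{-1}\log|H_n(\xi)|\to\log|\xi|$ both for a.e.\ $\xi\in\bC^m$ and for $\xi=P_0'(x)$ with a.e.\ $x\in V_{\rm reg}$. The first statement implies isotropy, by compactness. The second implies \eqref{eq:star}.
\end{proof}

Condition \eqref{eq:star} cannot simply be dropped. If $H_n$ is isotropic, then so is $\xi_1H_{n-1}$, and the corresponding operators annihilate the second term of $z_1^{-1}+z_2^{-1}$.

\section{A variant and further problems}

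\subsection{Holonomic functions}
Propositions \ref{prop:cells} and \ref{prop:conv} use only that $f$ is holomorphic in $\Omega$ and satisfies a holonomic system with entire coefficients. So let $f\not\equiv0$ be any such function on a domain $\Omega\subset\bC^m$, for instance a branch of an algebraic function or the exponential of a rational function. Then either $|f_n|^{1/N}\to0$ locally uniformly, or the normalized zero divisors of $T^nf$ converge in $\Omega$ to a current whose support has measure zero.

Some assumption on $f$ is needed here. Take $f=\sum z^{2^k}$ in the unit disc and $T=\diff/\diff z$. Then $f_n(0)=1$ for $n=2^k$, while $f_n$ has a zero of order $n-2$ at $0$ for $n=2^k+1$. So $u_n$ does not converge.

\subsection{Problems}
The foot points do not involve $B$. Can $B$ affect which of them is chosen? It would also be interesting to allow a variable principal symbol. The translation by $w(\xi)$ must then be replaced by a Hamiltonian flow that need not be complete, and the proof of Lemma \ref{lem:comm} no longer applies.

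\end{document}
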